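\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\diff}[1]{\mathrm{d}#1\;}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\intx}{\int \diff{x}}
\newcommand{\intt}{\int_0^\tau \diff{t}}
\newcommand{\intc}{\int_C \diff{c}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avr}[1]{\left\langle #1\right\rangle_r}
\newcommand{\wL}{w^{\mathrm{L}}}
\newcommand{\wmin}{w^{\mathrm{min}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Minimal work of stochastic resetting at finite time resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Landauer's principle assigns a finite cost to instantaneous resetting,
  although no colloid can be moved in zero time. We determine the least work
  with which any feedback device can maintain a given reset rate and steady
  state for an observer with a short time resolution $\tau$. To this end we
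  derive a second law for transition probabilities, which bounds dissipation by
  a sum of optimal transport costs minus two conditional entropies. For
  resetting, an explicit device with reversible memory attains this bound up to
  an error per reset that vanishes with $\tau$. The minimal work per reset is
  the mean squared jump length divided by $\tau$, plus the Landauer cost, minus
  the Shannon entropy of the decision to reset. The last term cannot be gained
  with an external clock. The optimal device lets the thermal noise of the
  particle decide when to reset.}

\maketitle

\section{Introduction} A diffusing particle that is sent back to its starting
point at random times settles into a non-equilibrium steady state, and it finds
a target in a finite mean time~\cite{Evans2011a}. This simple mechanism has
become a standard model for search and restart~\cite{Evans2020}. It has also
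been realised with colloids in optical traps~\cite{TalFriedman2020,Besga2020},
where every reset has to be paid for with work.

Fuchs, Goldt and Seifert~\cite{Fuchs2016} obtained a lower bound on this work
from Landauer's principle~\cite{Landauer1961}. On average, a reset costs at
least the non-equilibrium free energy $\wL$ that it adds to the particle. Later
work has followed three lines. First, the description by instantaneous jumps has
been equipped with fluctuation theorems~\cite{Pal2017}, uncertainty
relations~\cite{Pal2021} and, for a random reset position, a path-wise entropy
production~\cite{Mori2023}. A bound of Landauer type also holds for maintaining
an arbitrary distribution~\cite{Horowitz2017}. These results leave out the
motion by which the particle returns. Second, the cost of that motion has been
calculated or bounded for specific
traps~\cite{TalFriedman2020,PalPal2023,Olsen2024,Farago2026} and optimised over
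harmonic ones~\cite{Gupta2025,Goerlich2025}, where Landauer's value requires a
quasistatic return~\cite{Goerlich2023}. Such results do not constrain other
devices. Third, optimal transport gives the least dissipation needed to change a
distribution in finite time~\cite{Aurell2012,Proesmans2020}, also for a
subsystem under feedback~\cite{Nakazato2021,Kamijima2024}, and to follow a
prescribed path~\cite{Proesmans2023}. Applied to a particle in a steady state,
however, this speed limit is zero, since the distribution does not change.

In this letter, we find the minimum over all devices. We require that a reset be
completed between two frames of a camera, a time $\tau$ apart. For a particle
with friction coefficient $\zeta$ that is reset to the origin at a rate $r(x)$,
the minimal work per reset is
\begin{equation}
  \label{eq:main}
  \wmin=\frac{\zeta\avr{x^2}}{\tau}+\wL
  -k_{\mathrm B}T\avr{\ln\frac{e}{r(x)\tau}}+o(1)
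\end{equation}
as $\tau\to0$. The average runs over the positions from which resets start. The
lower bound behind eq.~\eqref{eq:main} holds at finite $\tau$ and follows from a
speed limit for transition probabilities, which is not specific to resetting. We
derive this speed limit first, then construct a device that attains
eq.~\eqref{eq:main}, and close with three examples.

\section{Thermodynamics of a physical resetter}

We use units with $k_{\mathrm B}T=\zeta=1$. The ideal process is overdamped
diffusion on the line under a force $F=-\partial_xV$, with jumps to the origin
at a rate $r(x)$. Its stationary density $p$ and current $j=Fp-\partial_xp$ obey
\begin{equation}
  \label{eq:ness}
  \partial_xj=R\,\delta(x)-r(x)p(x),\qquad R\equiv\intx rp>0,
\end{equation}
with natural boundary conditions. We write $\avr{\cdot}$ for averages with the
density $rp/R$. The bound of ref.~\cite{Fuchs2016}, expressed per reset, is
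\begin{equation}
  \label{eq:landauer}
  \wL=\avr{V(0)-V(x)+\ln\frac{p(0)}{p(x)}}=\frac1R\intx\frac{j^2}{p}.
\end{equation}
We assume that $\wL$ is finite, that $r(x)\le\bar r$ is bounded, that $p$ is
continuous and positive with a finite second moment, and that $rp$ has bounded
variation. Rates with steps, or rates that vanish on an interval, are allowed.

A real particle moves continuously. We let it be driven by a resetter with an
internal state $z$, its memory, so that
\begin{equation}
  \label{eq:langevin}
  \dd x=f(x,z,t)\,\dd t+\sqrt2\,\dd B .
\end{equation}
Here $f$ is the total force and $B$ a Wiener process. The memory may be discrete
or continuous and of any size. It evolves with an arbitrary Markov generator
$\M$, which acts on $z$ and may depend on $x$ and $t$. Instantaneous updates of
$z$ at fixed $x$ are included. The joint density $P(x,z,t)$ then obeys
\begin{equation}
  \label{eq:fpe}
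  \partial_tP=-\partial_x(vP)+\M^\dagger P,\qquad v\equiv f-\partial_x\ln P .
\end{equation}
This class contains randomly switched traps, autonomous machines and feedback
based on the history of the particle. As usual, we take $P$ to be regular enough
between frames and updates to allow integration by parts in $x$.

We require the joint distribution to be the same at each frame. The net work $W$
supplied to particle and resetter during one frame then equals the total entropy
production. For dynamics of the form~\eqref{eq:fpe}, the latter is the sum of
two non-negative parts, one due to the particle and one due to the
memory~\cite{Horowitz2014,Horowitz2015}. Hence
\begin{equation}
  \label{eq:cost}
  W\ge\Sigma\equiv\intt\av{v^2},
\end{equation}
where $\av{\cdot}$ is the average with $P$. A memory that relaxes arbitrarily
fast can perform any update, deterministic or random, reversibly for a known
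input distribution~\cite{Maroney2009,Owen2019}. In this limit $W=\Sigma$, and we
call $\Sigma$ the cost. Our lower bounds do not use this idealisation. Our
statements on attainability do, and they also allow arbitrarily stiff traps and
precise measurements.

We will use two standard facts~\cite{Benamou2000,Ambrosio2008,Aurell2012}. A
density $\rho$ and current $J$ with $\partial_t\rho=-\partial_xJ$ are imposed by
the force $f=J/\rho+\partial_x\ln\rho$, at the cost $\int\dd t\,\dd x\,J^2/\rho$.
Moreover, if $\rho$ evolves from $\mu$ to $\nu$ in a time $\tau$, then
\begin{equation}
  \label{eq:bb}
  \inf_{\rho,J}\intt\intx\frac{J^2}{\rho}=\frac{\D^2(\mu,\nu)}{\tau}.
\end{equation}
The squared Wasserstein distance $\D^2(\mu,\nu)$ is the minimum of
$\int(x-y)^2\,\dd\pi$ over all measures $\pi$ with marginals $\mu$ and $\nu$.
These need to have equal mass, but not unit mass. The costs of populations with
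different memory states add up.

\subsection{A second law for transition probabilities}

Let $m$ be a label with finitely many values that is determined by the initial
position $x(0)$, and let $n$ be such a label determined by $x(\tau)$. They sort
the trajectories into classes. We denote by $\mu_{mn}$ and $\nu_{mn}$ the
distributions of $x(0)$ and $x(\tau)$ in class $(m,n)$, each with a mass equal
to the probability of that class. In the steady state the ensemble as a whole
does not move, but each class does.

To follow the classes, we introduce the probabilities of the labels given the
present state,
\begin{equation}
  \begin{split}
    \alpha_n(x,z,t)&\equiv\mathrm{Prob}[\,n\,|\,x(t)=x,\,z(t)=z\,],\\
    \beta_m(x,z,t)&\equiv\mathrm{Prob}[\,m\,|\,x(t)=x,\,z(t)=z\,].
  \end{split}
\end{equation}
They are finite-time versions of the committors that Louwerse and Sivak used to
connect the irreversibility of transition paths in equilibrium with information
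about their origin and outcome~\cite{Louwerse2022}. The product
$P_m\equiv\beta_mP$ solves eq.~\eqref{eq:fpe} with the same $f$ and $\M$, while
$\alpha_n$ solves the backward equation
\begin{equation}
  \label{eq:backward}
  (\partial_t+f\partial_x+\partial_x^2+\M)\,\alpha_n=0 .
\end{equation}
By the Markov property, the density of $x(t)$ in class $(m,n)$ is
$\rho_{mn}=\int\dd z\,P\beta_m\alpha_n$. In its time derivative, the terms with
$\M$ and $\M^\dagger$ cancel. We are left with
$\partial_t\rho_{mn}=-\partial_xJ_{mn}$, where
\begin{equation}
  \label{eq:classcurrent}
  \begin{split}
    J_{mn}&=\int\diff{z}P\beta_m\alpha_n\,v_{mn},\\
    v_{mn}&\equiv v+\partial_x\ln\alpha_n-\partial_x\ln\beta_m .
  \end{split}
\end{equation}
Equation~\eqref{eq:bb} and the Cauchy-Schwarz inequality in $z$ give
\begin{equation}
  \label{eq:classbound}
  \frac{\D^2(\mu_{mn},\nu_{mn})}{\tau}\le\intt\av{\beta_m\alpha_nv_{mn}^2}.
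\end{equation}
Since $\sum_n\partial_x\alpha_n=\sum_m\partial_x\beta_m=0$, all three cross
terms drop out of the sum over classes,
\begin{equation}
  \label{eq:pythagoras}
  \sum_{mn}\beta_m\alpha_nv_{mn}^2=v^2
  +\sum_n\frac{(\partial_x\alpha_n)^2}{\alpha_n}
  +\sum_m\frac{(\partial_x\beta_m)^2}{\beta_m}.
\end{equation}

The last two terms are controlled by conditional Shannon entropies $H$. With
$\psi(y)\equiv y\ln y$, eq.~\eqref{eq:backward} yields
\begin{multline}
  \frac{\dd}{\dd t}\av{\psi(\alpha_n)}=\av{(\partial_x\alpha_n)^2/\alpha_n}\\
  +\av{\M\psi(\alpha_n)-\psi'(\alpha_n)\M\alpha_n}.
\end{multline}
The second line is non-negative because $\psi$ is convex. The sum
$\sum_n\av{\psi(\alpha_n)}=-H[n|x(t),z(t)]$ starts at or above $-H[n|x(0)]$ and
is never positive. Therefore
\begin{equation}
  \label{eq:forwardinfo}
  \intt\sum_n\av{(\partial_x\alpha_n)^2/\alpha_n}\le H[n|x(0)] .
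\end{equation}
Likewise, $\av{\psi(\beta_m)}=\int\dd x\,\dd z\,P_m\ln(P_m/P)$ is the relative
entropy of two solutions of the same forward equation. The motion of the
particle lowers it at the rate $\av{(\partial_x\beta_m)^2/\beta_m}$, and the
memory dynamics cannot raise it. Its sum over $m$ is $-H[m|x(t),z(t)]$, which
starts at zero and ends at or above $-H[m|x(\tau)]$. Thus
\begin{equation}
  \label{eq:backwardinfo}
  \intt\sum_m\av{(\partial_x\beta_m)^2/\beta_m}\le H[m|x(\tau)] .
\end{equation}
Combining eqs.~\eqref{eq:cost} and
\eqref{eq:classbound}--\eqref{eq:backwardinfo}, we arrive at
\begin{multline}
  \label{eq:secondlaw}
  W\ge\Sigma\ge\frac1\tau\sum_{mn}\D^2(\mu_{mn},\nu_{mn})\\
  -H[n|x(0)]-H[m|x(\tau)] .
\end{multline}
This is our second law for transition probabilities. Its right-hand side depends
only on the joint distribution of two successive positions and contains no
property of the device. For trivial labels, it reduces to the speed limit of
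ref.~\cite{Aurell2012}. The bound on $\Sigma$ does not require a steady state,
and its derivation holds in any dimension once $\partial_x$ is read as a
gradient.

\subsection{Work per reset and Landauer's principle}

We say that a device maintains the resetting process at resolution
$\tau<1/\bar r$ if the frames show its two defining features.
\begin{enumerate}
\item[(i)] A particle seen at $x\neq0$ is at the origin in the next frame with
  probability $r(x)\tau$. A particle seen at the origin has left it by the next
  frame.
\item[(ii)] The positions seen away from the origin are distributed according to
  $p(x)$.
\end{enumerate}
Nothing is required of the motion between frames. Stationarity fixes the
distribution in each frame as $(p+R\tau\delta)/Z$ with $Z\equiv1+R\tau$. There
are $R\tau/Z$ resets per frame, so the work per reset is $w=ZW/R\tau$. We denote
its infimum over all devices by $\wmin$.

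We apply eq.~\eqref{eq:secondlaw} with a trivial label $m$, and with $n=1$ if
$x(\tau)=0$ and $n=0$ otherwise. Up to the common factor $1/Z$, class $1$ moves
from $\tau rp$ to $R\tau\delta$, and class $0$ moves from
\begin{equation}
  \tilde p\equiv(1-\tau r)p+R\tau\delta
\end{equation}
to $p$. Moreover, $ZH[n|x(0)]=\int\dd x\,p\,h(\tau r)$, where
$h(q)\equiv-q\ln q-(1-q)\ln(1-q)$. Every device therefore obeys
\begin{equation}
  \label{eq:lower}
  w\ge\frac{\avr{x^2}}{\tau}+\frac{\D^2(\tilde p,p)}{R\tau^2}
  -\frac{1}{R\tau}\intx p\,h(\tau r) .
\end{equation}

The second term tends to the Landauer cost. Indeed, eq.~\eqref{eq:ness} states
that $p-\tilde p=-\tau\partial_xj$. The linear interpolation from $\tilde p$ to
$p$ thus carries the current $j$, and its density is at least $(1-\tau\bar r)p$.
By eq.~\eqref{eq:bb},
\begin{equation}
  \label{eq:Dupper}
  \D^2(\tilde p,p)\le\frac{\tau^2R\wL}{1-\tau\bar r}.
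\end{equation}
For the converse, take a smooth function $\phi$ whose derivative has compact
support. We expand $\phi$ to first order about the end point of each pair in the
optimal coupling and use the Cauchy-Schwarz inequality. This gives
\begin{multline}
  \tau\intx\phi'j=\intx\phi\,(p-\tilde p)\\
  \le\D\left(\intx p\,\phi'^2\right)^{1/2}+\frac{\D^2}{2}\max|\phi''| .
\end{multline}
The last term is $O(\tau^2)$ by eq.~\eqref{eq:Dupper}. We divide by $\tau$, let
$\tau\to0$, and then let $\phi'$ approach $j/p$ in $L^2(p)$. Together with
eq.~\eqref{eq:Dupper}, the result is
\begin{equation}
  \label{eq:Dlimit}
  \lim_{\tau\to0}\frac{\D^2(\tilde p,p)}{R\tau^2}=\wL .
\end{equation}
Landauer's term thus follows from the observed statistics alone, even if the
device alters the force between resets. Finally,
\begin{equation}
  \label{eq:hexp}
  q\ln(e/q)-q^2\le h(q)\le q\ln(e/q),
\end{equation}
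so the last term of eq.~\eqref{eq:lower} equals $-\avr{\ln(e/r\tau)}+O(\tau)$.
This proves that $\wmin$ is at least the right-hand side of
eq.~\eqref{eq:main}.

The meaning of the entropy term can be read off eq.~\eqref{eq:forwardinfo}. Call
a device \emph{clocked} if $\partial_x\alpha_n=0$ during the frame. This is the
case whenever an external random generator, possibly combined with a record of
$x(0)$, decides whether the frame ends in a reset. The entropy term is then
absent from eq.~\eqref{eq:lower}. The other two terms are attained by drawing
$n$ at the start of the frame and transporting each class optimally. The minimum
over clocked devices is therefore
\begin{equation}
  \label{eq:clocked}
  w^{\mathrm{clock}}=\frac{\avr{x^2}}{\tau}+\frac{\D^2(\tilde p,p)}{R\tau^2}
\end{equation}
at every $\tau$. One might suspect that the entropy term is only an artefact of
the proof. We now show that all of it can be gained.

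\subsection{Selection by thermal noise}

The central element of the optimal device acts on a Gaussian packet
$\gamma_c(x)$ with mean $c$ and variance $s$. Within a time $s$, it selects a
fraction $\theta$ of the particles, independently of where they started, and
moves them at a mean velocity $u$. The distribution of the other particles is
left unchanged.

At $t=0$ the position is copied into a real variable $z$ of the memory. For
$0<t\le s$, let $g(x,z,t)$ be the Gaussian density in which $x$ and $z$ both
have mean $c$ and variance $s$, and have covariance $s-t$. Only the covariance
depends on time, so $\partial_tg=-\partial_x\partial_zg$. With
$\eta\equiv x-z$, we define
\begin{equation}
  \Lambda\equiv1-\theta+\theta e^{u\eta-u^2t},\qquad
  \alpha\equiv\theta e^{u\eta-u^2t}/\Lambda .
\end{equation}
The force and the motion of the memory are chosen as
\begin{equation}
  \label{eq:selector}
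  f=\partial_x\ln g+2u\alpha,\qquad \dot z=\partial_x\ln g .
\end{equation}
Here
\begin{equation}
  \partial_x\ln g=-\frac{(s-t)\eta+t(x-c)}{t(2s-t)}
\end{equation}
is a harmonic force. Its singularity at $t=0$ is integrable along trajectories,
because $\eta$ is of order $\sqrt t$. The drift of $z$ is a limit of small
invertible updates at fixed $x$.

The exact solution of eq.~\eqref{eq:fpe} is $P=g\Lambda$. To check this, note
that $\partial_x\Lambda=-\partial_z\Lambda=u\alpha\Lambda$ and
$\partial_t\Lambda=-\partial_x^2\Lambda$. Hence $v=u\alpha$ and
$vP=g\partial_x\Lambda$. The right-hand side of eq.~\eqref{eq:fpe} becomes
\begin{multline}
  -\partial_x(g\partial_x\Lambda)-\partial_z(\Lambda\partial_xg)\\
  =-g\partial_x^2\Lambda-\Lambda\partial_x\partial_zg=\partial_t(g\Lambda).
\end{multline}
The initial condition holds because $z=x$ and $\Lambda=1$ at $t=0$.

At $t=s$ the memory marks the particle as selected with probability $\alpha$ and
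discards $z$. Under $g$, the variable $\eta$ has mean zero, variance $2t$ and
covariance $t$ with $x$. The factor $e^{u\eta-u^2t}$ therefore preserves the
mass of $g$ and shifts the mean of $x$ by $ut$. It follows that the selected
particles have the density $\theta\gamma_{c+us}$, and the others have the
density $(1-\theta)\gamma_c$.

Equations~\eqref{eq:langevin} and~\eqref{eq:selector} give the closed equation
$\dd\eta=2u\alpha\,\dd t+\sqrt2\,\dd B$ with $\eta(0)=0$. By It\^o's formula,
\begin{equation}
  \label{eq:martingale}
  \dd\alpha=\sqrt2\,u\,\alpha(1-\alpha)\,\dd B,\qquad\alpha(0)=\theta .
\end{equation}
This martingale is familiar from the sequential testing of a
drift~\cite{Shiryaev1978}. It does not involve $x(0)$, so every particle is
selected with probability $\theta$, whatever its starting point.

Since $h''(\alpha)=-1/[\alpha(1-\alpha)]$, eq.~\eqref{eq:martingale} implies
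$\dd\av{h(\alpha)}/\dd t=-u^2\av{\alpha(1-\alpha)}$. The cost of the selection
is therefore
\begin{equation}
  \label{eq:selcost}
  \int_0^s\diff{t}u^2\av{\alpha^2}=\theta u^2s-h(\theta)+\av{h(\alpha)}_{t=s}.
\end{equation}
The inequality $\ln(1+y)\le\sqrt y$ gives $h(\alpha)\le2\sqrt{\alpha(1-\alpha)}$,
and a Gaussian integral then yields
\begin{equation}
  \label{eq:residual}
  \av{h(\alpha)}_{t=s}\le2\sqrt{\theta(1-\theta)}\,e^{-u^2s/4}\le e^{-u^2s/4}.
\end{equation}
Dragging a fraction $\theta$ chosen in advance would cost $\theta u^2s$. The
selector instead picks those particles that the bath happens to push in the
right direction. For $u^2s\gg1$, this saves the full entropy $h(\theta)$ of the
choice.

\subsection{The optimal resetter}

We now cover the steady state with such packets. All masses and costs are
multiplied by $Z$, so a frame starts from $p+R\tau\delta$. We set
$s=\tau^{3/2}$, take $\tau$ small, and call a term negligible if it vanishes
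faster than any power of $\tau$.

Let $\gamma_c'$ be $\gamma_c$ restricted to the window $|x-c|\le\sqrt\tau$,
without renormalisation. The missing mass
$\varepsilon\le2\exp[-1/(2\sqrt\tau)]$ is negligible. Taking infima over this
window, we define
\begin{equation}
  a(c)\equiv\inf rp,\qquad b(c)\equiv\inf\,(1-\tau r)p .
\end{equation}
We use the set $C$ of centres with $|c|\ge\tau^{1/8}$ and $a(c)>0$. Then
\begin{equation}
  \label{eq:decomposition}
  \begin{split}
    \tau rp&=\intc\tau a(c)\,\gamma_c'+e_1,\\
    (1-\tau r)p&=\intc b(c)\,\gamma_c'+e_0,
  \end{split}
\end{equation}
with non-negative remainders $e_1(x)$ and $e_0(x)$. Adding the two lines splits
$p$ into $e_0$, $e_1$ and packets of weight $M(c)\equiv\tau a+b$. At the start
of a frame, the memory assigns a particle at $x\ne0$ to one of these
populations, with probabilities proportional to their densities at $x$. The
device then proceeds as follows.
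\begin{enumerate}
\item The population $e_1$ is moved to the origin in the time $\tau$.
\item Packet $c$ passes through the selector with $u=-c/\tau$ and
  $\theta=\tau a/M$. The selected particles are moved to the origin in the
  remaining time $\tau-s$. The others are brought back to the density
  $b\gamma_c'$ between the times $s$ and $2s$.
\item Until the time $2s$, the population $e_0$ is held in place, and the point
  mass $R\tau\delta$ is spread into a smooth bump $R\tau\delta_\tau$ supported
  on $|x|\le\tau$.
\item At the time $2s$, the particles that are not bound for the origin have the
  total density $(1-\tau r)p+R\tau\delta_\tau$. Their memory states are merged,
  and their density is changed to $p$, linearly in time, during the rest of the
  frame.
\end{enumerate}
The memory is cleared at the end of the frame. By eq.~\eqref{eq:decomposition},
and because selection is independent of the starting point, conditions (i) and
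(ii) hold exactly. It remains to add up the costs.

\emph{Step 1.} Each window is symmetric about its centre, so
$\int\dd x\,x^2\gamma_c'\ge(1-\varepsilon)c^2$. The cost is thus
\begin{equation}
  \label{eq:step1}
  \frac1\tau\intx x^2e_1\le R\avr{x^2}-(1-\varepsilon)\intc ac^2 .
\end{equation}

\emph{Step 2.} Consider first a full packet $\gamma_c$. Moving the selected part
to the origin costs $\theta[(c+us)^2+s]/(\tau-s)$. The
term~\eqref{eq:residual} is negligible uniformly on $C$, because
$u^2s\ge\tau^{-1/4}$ there. Adding eq.~\eqref{eq:selcost}, we obtain
\begin{equation}
  \label{eq:packet}
  \theta\left(\frac{c^2}{\tau}+\frac{s}{\tau-s}\right)-h(\theta)
\end{equation}
up to a negligible term.

Truncation to $\gamma_c'$ can only lower the cost of the move to the origin. To
bound its effect on the selection, let $m$ record whether $x(0)$ lies in the
window, and take $n$ trivial. Since
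$v-\partial_x\ln\beta_m=f-\partial_x\ln P_m$, each of the two terms on the left
of eq.~\eqref{eq:pythagoras}, averaged and integrated over time, is the cost of
running the selector on that part of the packet alone. By
eq.~\eqref{eq:backwardinfo}, their sum exceeds the cost for the full packet by
at most $h(\varepsilon)$, which is negligible.

The unselected particles of the truncated packet end with a density
$b\gamma_c''$, where $\gamma_c''\le\gamma_c$ has mass $1-\varepsilon$. To return
$\gamma_c''$ to $\gamma_c'$, we leave their common part in place. Each of the
two rests lies below $\gamma_c$ and has mass at most $\varepsilon$. By the
Cauchy-Schwarz inequality, its second moment about $c$ is at most
$s\sqrt{3\varepsilon}$. Hence
$\D^2(\gamma_c'',\gamma_c')/s\le4\sqrt{3\varepsilon}$, which is negligible too.

We now integrate eq.~\eqref{eq:packet} with the weight $M$. Using
$M\theta=\tau a$, $\int_C\dd c\,M\le1$ and $\int_C\dd c\,a\le R$, we find that
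step 2 costs at most
\begin{equation}
  \label{eq:step2}
  \intc ac^2-\intc Mh(\theta)+O(\tau^{3/2}).
\end{equation}

\emph{Step 3.} Holding a density in place costs nothing. Spreading the point
mass costs at most $R\tau^3/2s=O(\tau^{3/2})$.

\emph{Step 4.} The current is $J=\tau j_\tau/(\tau-2s)$, where
$\partial_xj_\tau=R\delta_\tau-rp$. The function $j_\tau$ differs from $j$ only
for $|x|\le\tau$, and there by at most $R$. The density is at least
$(1-\tau\bar r)p$. The cost is therefore at most
\begin{equation}
  \label{eq:step4}
  \frac{\tau^2}{(\tau-2s)(1-\tau\bar r)}\intx\frac{j_\tau^2}{p}
  =\tau R\wL+o(\tau).
\end{equation}

Finally, we evaluate the saving in eq.~\eqref{eq:step2}. On each window,
$a\le\bar r\inf p$ and $b\ge(1-\tau\bar r)\inf p$, so $\theta\le\tau\bar r$.
Equation~\eqref{eq:hexp} then gives
\begin{equation}
  \frac{Mh(\theta)}{\tau}\ge a\ln\frac1\tau+a\ln\frac{e\tau}{\theta}
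  -a\tau\bar r .
\end{equation}
The difference $r(c)p(c)-a(c)$ is at most the variation of $rp$ on the window,
so its integral over $c$ is $O(\sqrt\tau)$. As $rp$ is bounded, it follows that
$\int_C\dd c\,a=R-O(\tau^{1/8})$. The second term is bounded below by the
integrable function $-rp\,|\ln\bar r|$. It converges to $rp\ln(e/r)$ at every
$c\neq0$ where $rp$ is positive and continuous, and $rp$ is continuous almost
everywhere. Fatou's lemma yields
\begin{equation}
  \label{eq:saving}
  \intc Mh(\theta)\ge R\tau\avr{\ln\frac{e}{r\tau}}-o(\tau).
\end{equation}

In the sum of eqs.~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step4}, the
integrals of $ac^2$ cancel up to a term of at most $\varepsilon R\avr{x^2}$.
Inserting eq.~\eqref{eq:saving} and dividing by $R\tau$, we obtain
\begin{equation}
  w\le\frac{\avr{x^2}}{\tau}+\wL-\avr{\ln\frac{e}{r\tau}}+o(1).
\end{equation}
This matches the lower bound and completes the proof of eq.~\eqref{eq:main}.

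The optimal device interferes little with the particles that it does not reset.
Step 4 takes up all but a fraction $2\sqrt\tau$ of the frame. Its force
$J/\rho+\partial_x\ln\rho$ converges to $j/p+\partial_x\ln p=F$ at every
$x\neq0$ where $r$ and $p$ are differentiable.

\section{Examples}

We first evaluate the minimal work for two of the systems for which
ref.~\cite{Fuchs2016} calculated the Landauer cost. We then show that the
leading term of eq.~\eqref{eq:main} persists as a lower bound when the particle
does not return to an exact point.

\subsection{Free diffusion}

Let $F=0$, with $r(x)=r$ for $|x|\ge L$ and $r(x)=0$ otherwise. The stationary
density is proportional to $1+\sqrt r\,(L-|x|)$ for $|x|<L$ and to
$e^{-\sqrt r(|x|-L)}$ beyond~\cite{Evans2011}. With $\lambda\equiv1+L\sqrt r$,
we have $\wL=1+\ln\lambda$ and $\avr{x^2}=(1+\lambda^2)/r$. Hence
\begin{equation}
  \wmin=\frac{1+\lambda^2}{r\tau}+\ln(\lambda r\tau)+o(1).
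\end{equation}
For the original model~\cite{Evans2011a}, $L=0$, the minimal work is
$2/(r\tau)+\ln(r\tau)+o(1)$, whereas Landauer's principle demands a single
$k_{\mathrm B}T$. The Landauer cost grows only logarithmically with $L$, but the
minimal work grows quadratically.

\subsection{A V-shaped potential at finite resolution}

For $V=k|x|$ and a constant rate $r$, the bound~\eqref{eq:lower} can be written
in closed form for all $q\equiv r\tau<1$. The steady state is
$p=\kappa e^{-\kappa|x|}/2$ with $\kappa=(k+\sqrt{k^2+4r})/2$. Thus
$\wL=r/\kappa^2$ and $\avr{x^2}=2/\kappa^2$.

In one dimension the optimal coupling is monotone. A particle that ends at $x$
has travelled the distance $\min[\,|x|,-\kappa^{-1}\ln(1-q)]$, so
\begin{equation}
  \D^2(\tilde p,p)=\frac{2}{\kappa^2}\left[q+(1-q)\ln(1-q)\right].
\end{equation}
Equation~\eqref{eq:lower} becomes
\begin{equation}
  \label{eq:vshape}
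  w\ge\frac{2\wL}{q^2}\left[2q+(1-q)\ln(1-q)\right]-\frac{h(q)}{q},
\end{equation}
where the first term is $w^{\mathrm{clock}}$.

For a flat or roof-top potential, $k\le0$, we have $\wL\ge1$. The right-hand
side is then at least $(2-\ln2)\wL/q$, and it exceeds the Landauer bound at
every resolution. For instance, at $k=0$ and $q=0.1$, no device can work with
less than $17.7\,k_{\mathrm B}T$ per reset, and the best clocked device needs
$21.0\,k_{\mathrm B}T$. In a steep trap, $\wL\ll1$, eq.~\eqref{eq:vshape} is
informative only for small $q$, since diffusion covers the short reset distance
within a longer frame.

\subsection{Resetting to a random position}

Suppose now that the particle is reset to a position drawn from a distribution
$p_{\mathrm R}(y)$, as with a trap of finite stiffness, and let $p$ be the
corresponding steady state. The jump process can then have a finite path-wise
entropy production~\cite{Mori2023}. Nevertheless, no finite power can realise it
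at all resolutions.

We divide the line into finitely many intervals and let $m$ and $n$ be the
intervals that contain $x(0)$ and $x(\tau)$. Let $\pi_{mn}$ be their joint
probability and $d_{mn}$ the gap between them. Then
$\D^2(\mu_{mn},\nu_{mn})\ge\pi_{mn}d_{mn}^2$. Conditioning on an interval
instead of a position can only raise an entropy, and $H[m|n]=H[n|m]$ by
stationarity. Equation~\eqref{eq:secondlaw} thus implies
\begin{equation}
  \label{eq:histogram}
  W\ge\frac1\tau\sum_{mn}\pi_{mn}d_{mn}^2-2H[n|m],
\end{equation}
which can be evaluated from a histogram of successive positions.

If the frames reproduce the jump process, the probability of changing interval
vanishes as $\tau\to0$, and so does $H[n|m]$. For $d_{mn}>0$, resets contribute
$\tau\int_m rp\int_np_{\mathrm R}+o(\tau)$ to $\pi_{mn}$, provided that no atom
of $p_{\mathrm R}$ lies on a boundary. We let $\tau\to0$ and then refine the
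intervals. The power $\dot W=W/\tau$ must therefore obey
\begin{equation}
  \liminf_{\tau\to0}\tau\dot W\ge\int\dd x\,\dd y\;r(x)p(x)\,p_{\mathrm R}(y)\,(x-y)^2 .
\end{equation}
The divergence of the power thus comes from the length of the jumps, and it
cannot be removed by making the return less precise.

\section{Conclusion and perspectives}

We have determined the minimal work per reset, eq.~\eqref{eq:main}, including
every term that survives at high time resolution. The Landauer cost of
ref.~\cite{Fuchs2016} is one of three contributions. It is accompanied by the
friction of the return, which diverges as $1/\tau$, and by a saving equal to the
entropy of the reset decisions. A device that takes these decisions from an
external clock forgoes the saving and pays
$k_{\mathrm B}T\avr{\ln(e/r\tau)}$ more per reset than necessary.

The bounds~\eqref{eq:secondlaw}, \eqref{eq:lower} and~\eqref{eq:histogram} hold
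at finite $\tau$ and involve only recorded positions, so they can be applied to
data from optical traps. We have shown tightness only for $\tau\to0$ and for a
reversible memory. The exact minimum at finite $\tau$ remains open. So does the
additional cost of an autonomous memory, or of reproducing the diffusive
propagator between frames exactly. Beyond resetting, eq.~\eqref{eq:secondlaw}
constrains any overdamped device that has to realise prescribed transition
probabilities in a given time, such as a probabilistic logic gate. It would be
interesting to know whether molecular machines that take random decisions
exploit their thermal noise in the way the optimal resetter does.

\end{document}
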